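# Two harmonic test functions: a short proof of the cosh limits of Peletier and Schlichting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peletier and Schlichting proved that two singular limits of tilted gradient systems have cosh-type dissipation: Kramers' high-activation-energy limit and the collapse of a fast two-terminal network. We prove both theorems by one elementary argument. The limiting dissipation is a supremum of linear functions with two parameters. When these parameters are extended harmonically, the microscopic density cancels.

## 1. Introduction

The paper [PS] has two main limit theorems. Both assert convergence in the sense of the energy-dissipation principle (EDP). In the numbering of the arXiv version, they are:

* the **Kramers limit** with spatial diffusion and nonlinear tilts (Theorems 4.8 and 4.9, Corollary 4.11);
* the **reduction of two-terminal networks** (Theorem 7.5, with Lemma 7.2 and Proposition 7.3).

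**Known proofs.** The Kramers proof in [PS] extends that of [AMPSV]. It uses a chain rule, a ten-step compactness argument, a Reshetnyak theorem for measures with values in $H^{-1}(0,1)\times\mathbb R^2$, and the solution of a nonlinear cell problem from [LMPR]. The network proof uses Orlicz-space estimates and the same Reshetnyak theorem. It then removes the vertices one at a time by a nonlinear star–mesh identity.

Later work treats related problems. Mielke [M] describes cell problems as saddle points. Frenzel and Mielke [FM] give a short computation of the one-dimensional cell value and prove a membrane limit by weak compactness in the rescaled layer. Heinze, Peletier and Schlichting [HPS] treat a multidimensional cell problem for densities bounded away from $0$ and $\infty$. I know of no proof of the two theorems in full other than that in [PS].

**What is new.** We prove both theorems in full, including compactness, and use no result from these papers.

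* Each lower bound follows from one explicit inequality, (4) or (8), whose main terms are linear in density and flux. It needs no cell problem, vertex elimination or Hilbert-valued measures.
* The same inequalities give compactness in time. No energy bound or chain rule is used.
* The network cell problem has an explicit minimiser, whose density is a product of two harmonic functions.

**Borrowed ideas.** Testing with $-Lf/f$ is due to Donsker and Varadhan [DV]. Lower bounds by duality appear in [DLPS] and, for an asymmetric Kramers problem, in [PSc]. Test functions adapted to the barrier are used for the Kramers equation in [ET]. The pair $(fg,\log(f/g))$ is the classical Hopf–Cole substitution and is related to the saddle-point approach of [M, FM]. The coordinate $z_\varepsilon$ and the estimate (5) below are as in [AMPSV, PS].

## 2. Statements

Throughout, $\varepsilon\to0$ along a sequence, $C$ is independent of $\varepsilon$, and $\rightharpoonup$ denotes weak convergence of measures. Put
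$$\mathsf C^*(\zeta)=4\big(\cosh\tfrac\zeta2-1\big),\qquad \mathsf C(s|\sigma)=\sup_{\zeta\in\mathbb R}\{s\zeta-\sigma\mathsf C^*(\zeta)\}.$$
For $s\in\mathbb R$, $\alpha,\beta\ge0$ and $k>0$, put
$$\mathcal C(s;\alpha,\beta;k)=\mathsf C\big(s\,\big|\,k\sqrt{\alpha\beta}\big)+2k\big(\sqrt\alpha-\sqrt\beta\big)^2 .$$

### 2.1 Networks

Let $(V,E)$ be a finite connected graph with terminals $a\neq b$. Each edge occurs in $E$ with both orientations. Fix positive weights and rates with $\pi_x\kappa_{xy}=\pi_y\kappa_{yx}$, and a tilt $F:V\to\mathbb R$.

For $\varepsilon\ge0$, let $\pi^\varepsilon$ be the probability measure equal to $\pi_x/Z_\varepsilon$ at the terminals and to $\varepsilon\pi_x/Z_\varepsilon$ elsewhere. Set
$$k^\varepsilon_{xy}=\frac{\pi_x\kappa_{xy}}{Z_\varepsilon}e^{-(F_x+F_y)/2},\qquad \operatorname{cap}=\min_{h_a=0,\ h_b=1}\ \frac12\sum_{xy\in E}k^0_{xy}(h_y-h_x)^2 .$$
Write $\operatorname{div}j(x)=\sum_y(j_{xy}-j_{yx})$. For a continuous curve of probability measures solving $\dot\rho+\operatorname{div}j=0$, the dissipation is
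$$\mathcal D_\varepsilon(\rho,j)=\int_0^Td_\varepsilon(w,j)\,dt,\qquad d_\varepsilon(w,j)=\sum_{xy\in E}\mathcal C\big(j_{xy};w_x,w_y;\tfrac12k^\varepsilon_{xy}\big),\qquad w=\frac{e^F\rho}{\pi^\varepsilon}.$$

**Theorem A.**

(i) *For all $\alpha,\beta\ge0$ and $s\in\mathbb R$,*
$$\inf\big\{d_0(w,j):\ w\ge0,\ w_a=\alpha,\ w_b=\beta,\ \operatorname{div}j=s(1_a-1_b)\big\}=\mathcal C(s;\alpha,\beta;\operatorname{cap}).$$

(ii) *Suppose $\sup_\varepsilon\mathcal D_\varepsilon(\rho^\varepsilon,j^\varepsilon)<\infty$. Along a subsequence, $\rho^\varepsilon\to\rho$ uniformly and $j^\varepsilon\rightharpoonup j$ on $[0,T]$. The limit $\rho$ is supported on $\{a,b\}$, and $-\dot\rho=\operatorname{div}j=s(1_a-1_b)$ with $s\in L^1(0,T)$. With $w_i=e^{F_i}\rho_i/\pi^0_i$,*
$$\liminf_{\varepsilon\to0}\mathcal D_\varepsilon(\rho^\varepsilon,j^\varepsilon)\ge\int_0^T\mathcal C(s;w_a,w_b;\operatorname{cap})\,dt .$$

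### 2.2 The Kramers limit

Let $\Omega\subset\mathbb R^d$ be a compact rectangle and $\Upsilon$ a compact interval. Put $V=\Omega\times\Upsilon$ and $Q=(0,T)\times\Omega$. The potential $H\in C^2(\Upsilon)$ is nonnegative, vanishes exactly at two interior points $a<b$, and has a unique global maximiser $c\in(a,b)$. The index $i$ runs over $\{a,b\}$.

Fix $m,\kappa>0$; these are $m_\Omega$ and $m_\Upsilon/|\Omega|$ in [PS]. Define
$$Z_\varepsilon=\int_Ve^{-H/\varepsilon},\qquad \pi_\varepsilon(y)=\frac{e^{-H(y)/\varepsilon}}{Z_\varepsilon},\qquad N_\varepsilon=\int_a^be^{H/\varepsilon},\qquad \tau_\varepsilon=\kappa Z_\varepsilon N_\varepsilon .$$
As in [PS], we assume $\pi_\varepsilon\,dy\rightharpoonup\gamma_a\delta_a+\gamma_b\delta_b$ with $\gamma_i>0$. This holds when the minima are nondegenerate.

The tilts $\mathcal F_\varepsilon\in C^1(\mathcal P(V))$, $\varepsilon\ge0$, are those of [PS, Assumption 4.7]:

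* The functions $D\mathcal F_\varepsilon(\rho)\in C(V)$ are uniformly bounded and have a common modulus of continuity $\omega$ in $y$.
* If $\rho_\varepsilon\rightharpoonup\rho$, then $\mathcal F_\varepsilon(\rho_\varepsilon)\to\mathcal F_0(\rho)$, and $D\mathcal F_\varepsilon(\rho_\varepsilon)\to D\mathcal F_0(\rho)$ uniformly.

Consider weakly continuous curves $\rho:[0,T]\to\mathcal P(V)$ that solve $\partial_t\rho+\operatorname{div}_xj^x+\partial_yj^y=0$ against $C^1_c((0,T)\times V)$. Test functions need not vanish on $\partial V$. With $F=D\mathcal F_\varepsilon(\rho(t))$ and $w=e^F\rho/\pi_\varepsilon$, set
$$\mathcal D_\varepsilon(\rho,j)=\int_0^T\!\!\int_V\ \frac{|j^x|^2}{2m\rho}+2me^{-F}\pi_\varepsilon|\nabla_x\sqrt w|^2+\frac{|j^y|^2}{2\tau_\varepsilon\rho}+2\tau_\varepsilon e^{-F}\pi_\varepsilon|\partial_y\sqrt w|^2 .$$
The value is $+\infty$ unless $\rho$ and $j$ have Lebesgue densities and $\sqrt w$ is weakly differentiable in $(x,y)$. When it is finite, mollification shows that Lipschitz test functions are also allowed.

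A *limit curve* consists of a weakly continuous curve $\rho=\sum_i\rho_i\otimes\delta_i$ in $\mathcal P(V)$ and fluxes $j_a,j_b,s$, with $\rho_i,j_i,s\in L^1(Q)$, such that
$$\int_Q\Big[\sum_i(\rho_i\,\partial_t\varphi_i+j_i\cdot\nabla\varphi_i)+s(\varphi_b-\varphi_a)\Big]=0\qquad\text{for all }\varphi_a,\varphi_b\in C_c^1(Q).\tag{1}$$
With $F_y=D\mathcal F_0(\rho(t))(x,y)$ and $w_i=e^{F_i}\rho_i/\gamma_i$, its dissipation is
$$\mathcal D_0=\int_Q\Big[\sum_i\Big(\frac{|j_i|^2}{2m\rho_i}+2m\gamma_ie^{-F_i}|\nabla\sqrt{w_i}|^2\Big)+\mathcal C\big(s;w_a,w_b;\kappa e^{-F_c}\big)\Big].$$

**Theorem B.** *Suppose $\sup_\varepsilon\mathcal D_\varepsilon(\rho_\varepsilon,j_\varepsilon)<\infty$. Then there are a subsequence and a limit curve such that:*

* $\rho_\varepsilon(t)\rightharpoonup\rho(t)$ *for every* $t\in[0,T]$;
* $j^x_\varepsilon\rightharpoonup\sum_ij_i\otimes\delta_i$ *on* $[0,T]\times V$;
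* $j^y_\varepsilon\to s\,1_{[a,b]}(y)$ *against* $C_c^1((0,T)\times V)$;
* $\liminf_{\varepsilon\to0}\mathcal D_\varepsilon(\rho_\varepsilon,j_\varepsilon)\ge\mathcal D_0$.

### 2.3 EDP convergence

EDP convergence in the sense of [PS, §2.3] has three requirements.

1. *The energies $\Gamma$-converge.* They are relative entropies plus continuously convergent tilts. So this is the standard fact, also quoted in [PS], that weak convergence of the reference probability measures implies $\Gamma$-convergence of the relative entropies [ASZ, Lemma 6.2].

2. *The lower bound holds along every convergent sequence of bounded energy, on every interval $[0,T']$.* If the lower limit is finite, pass to a subsequence that realises it. Then apply Theorem A or B on $[0,T']$ and use uniqueness of distributional limits.

3. *The limit has the form $\int(\mathcal R+\mathcal R^*)$.* The diffusion terms keep their form. For the reaction term, put $\sigma=k\sqrt{\alpha\beta}$. Then $2k(\sqrt\alpha-\sqrt\beta)^2=\sigma\mathsf C^*(\log(\alpha/\beta))$, extended by continuity to $\alpha\beta=0$.

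Thus Theorems A and B give the EDP limits of [PS], with the tilt-dependent activities
$$\sigma=\operatorname{cap}\sqrt{w_aw_b}\qquad\text{and}\qquad\sigma=\kappa e^{-F_c}\sqrt{w_aw_b}.$$

## 3. The cosh dissipation as a supremum of linear functions

For $p,q>0$ define
$$\Lambda_{p,q}(\alpha,\beta)=\alpha(2-p-q)+\beta\Big(2-\frac1p-\frac1q\Big).$$

**Lemma 1.** *We have*
$$\mathcal C(s;\alpha,\beta;k)=\sup_{p,q>0}\Big\{s\log\frac pq+k\Lambda_{p,q}(\alpha,\beta)\Big\}.$$
*The pair $(p,q)$ is optimal if $\alpha>0$, $\beta=\alpha pq$ and $s=k\alpha(p-q)$.*

*Proof.* Write $p=re^{\zeta/2}$ and $q=re^{-\zeta/2}$. The expression in braces becomes
$$s\zeta+2k(\alpha+\beta)-2k(r\alpha+\beta/r)\cosh\tfrac\zeta2 .$$
Since $\inf_{r>0}(r\alpha+\beta/r)=2\sqrt{\alpha\beta}$, its supremum over $r$ is
$$s\zeta-k\sqrt{\alpha\beta}\,\mathsf C^*(\zeta)+2k(\sqrt\alpha-\sqrt\beta)^2.$$
Now take the supremum over $\zeta$. The optimality conditions are $r^2=\beta/\alpha$ and $s=2k\sqrt{\alpha\beta}\sinh(\zeta/2)$, which are the stated ones. ∎

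We also need a standard exchange of supremum and integral. Let $X$ be a product of bounded intervals.

**Lemma 2.** *Let $\mu$ be a finite Borel measure on $X$ and $v\in L^1(\mu;\mathbb R^N)$. Let $\ell:\mathbb R^n\to\mathbb R^N$ be continuous with $\ell(0)=0$. Then*
$$\sup_{\theta\in C^1_c(X;\mathbb R^n)}\int\ell(\theta)\cdot v\,d\mu=\int\sup_{\xi\in\mathbb R^n}\ell(\xi)\cdot v\,d\mu .$$

*Proof.* The inequality $\le$ is clear. Let $\xi_1=0,\xi_2,\dots$ be dense in $\mathbb R^n$. Let $\theta_M(x)$ be the first maximiser of $\ell(\xi)\cdot v(x)$ among $\xi_1,\dots,\xi_M$. By monotone convergence, $\int\ell(\theta_M)\cdot v\,d\mu$ tends to the right side. Each $\theta_M$ is the $\mu$-a.e. limit of a uniformly bounded sequence in $C_c^1$, so dominated convergence finishes the proof. ∎

We use two special cases.

**(a)** Let $s$ be a finite signed measure on $X$, let $0\le\alpha,\beta\in L^1(X)$, and let $k>0$ be bounded and measurable. Then
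$$\sup_{\log p,\,\log q\in C^1_c(X)}\Big\{\int\log\frac pq\,ds+\int k\Lambda_{p,q}(\alpha,\beta)\Big\}=\begin{cases}\int\mathcal C(s;\alpha,\beta;k)&\text{if }s\in L^1,\\ +\infty&\text{otherwise.}\end{cases}\tag{2}$$
To see this, let $\mu$ be Lebesgue measure plus the singular part of $|s|$, and use Lemma 1. On the singular part the pointwise supremum is $+\infty$.

**(b)** The functional $(\rho,J)\mapsto\int|dJ/d\rho|^2d\rho$, set to $+\infty$ unless $J\ll\rho$, is lower semicontinuous under convergence against $C_c(X)$. Indeed, it equals $\sup_\theta\{2\int\theta\cdot dJ-\int|\theta|^2d\rho\}$.

## 4. Proof of Theorem A

Let $L_\varepsilon f(x)=\sum_yk^\varepsilon_{xy}(f_y-f_x)$, and let $f,g>0$ on $V$. Apply Lemma 1 on each edge $xy$ with the parameters $(f_y/f_x,\,g_y/g_x)$, and sum:
$$d_\varepsilon(w,j)\ge-\sum_x\log\frac{f_x}{g_x}\operatorname{div}j(x)-\sum_xw_x\Big(\frac{L_\varepsilon f}{f}+\frac{L_\varepsilon g}{g}\Big)(x).\tag{3}$$

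Let $h$ be the minimiser defining $\operatorname{cap}$. Then $0\le h\le1$, and $L_0h=0$ off the terminals. Since $\sum L_0h=0$ and $-\sum hL_0h=\operatorname{cap}$, we have $L_0h=\operatorname{cap}\,(1_a-1_b)$. Also $L_\varepsilon=(Z_0/Z_\varepsilon)L_0$. Choose
$$f=1+(p-1)h,\qquad g=1+(q-1)h .$$
All nonterminal values of $w$ disappear from (3), which becomes
$$d_\varepsilon(w,j)\ge-\sum_x\log\frac{f_x}{g_x}\operatorname{div}j(x)+\frac{Z_0}{Z_\varepsilon}\operatorname{cap}\,\Lambda_{p,q}(w_a,w_b).\tag{4}$$

**Part (i).** If $\operatorname{div}j=s(1_a-1_b)$, the first term on the right of (4) is $s\log(p/q)$. Lemma 1 then gives the inequality $\ge$.

For the converse, suppose first that $\alpha\beta>0$. Choose $p,q>0$ with $\beta=\alpha pq$ and $s=\operatorname{cap}\,\alpha(p-q)$, and set
$$w=\alpha fg,\qquad j_{xy}=\tfrac12\alpha k^0_{xy}(f_yg_x-f_xg_y).$$
Then $w_a=\alpha$, $w_b=\beta$, and $\operatorname{div}j=\alpha(gL_0f-fL_0g)=s(1_a-1_b)$. The optimality conditions of Lemma 1 hold on every edge. So (4) is an equality, and $d_0(w,j)=\mathcal C(s;\alpha,\beta;\operatorname{cap})$.

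If $\alpha\beta=0$ and $s\ne0$, the lower bound is already infinite. If $s=0$, take $j=0$ and $\sqrt w=(1-h)\sqrt\alpha+h\sqrt\beta$.

**Part (ii), compactness.** The terminal values $w^\varepsilon_a,w^\varepsilon_b$ are uniformly bounded. The dissipation bounds $\int(\sqrt{w^\varepsilon_x}-\sqrt{w^\varepsilon_y})^2dt$ on each edge. By connectedness, every $w^\varepsilon_x$ is bounded in $L^1(0,T)$. Hence $\rho^\varepsilon_x\to0$ in $L^1$ off the terminals. Lemma 1 with $(p,q)=(2,1)$ and $(1,2)$ bounds $j^\varepsilon$ in $L^1$, so $j^\varepsilon\rightharpoonup j$ along a subsequence.

Let $P>1$. In (3), take $g=1$, and take $f=1$ at $a$ and $f=P$ elsewhere. Then $L_\varepsilon f\le0$ except at $a$. Using also the choice with $f$ and $g$ exchanged, we obtain
$$|\dot\rho^\varepsilon_a|\log P\le d_\varepsilon+CP,\qquad\text{hence}\qquad|\rho^\varepsilon_a(t')-\rho^\varepsilon_a(t)|\le C\,\frac{1+P|t'-t|}{\log P}.$$
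The same holds at $b$. By Arzelà–Ascoli, $\rho_a^\varepsilon$ and $\rho_b^\varepsilon$ converge uniformly along a subsequence. Their limits sum to $1$, so the other components tend to $0$ uniformly. Passing to the limit in the continuity equation gives $-\dot\rho=\operatorname{div}j=s(1_a-1_b)$ for a finite measure $s$ on $[0,T]$.

**Part (ii), lower bound.** Let $p,q\in C^1([0,T])$ be positive. Integrate (4) in time and let $\varepsilon\to0$:
$$\liminf_{\varepsilon\to0}\mathcal D_\varepsilon\ge\int\log\frac pq\,ds+\int_0^T\operatorname{cap}\,\Lambda_{p,q}(w_a,w_b)\,dt .$$
Formula (2) gives both $s\in L^1$ and the asserted bound. ∎

## 5. Proof of Theorem B

Write $F_\varepsilon=D\mathcal F_\varepsilon(\rho_\varepsilon(t))$ and $w_\varepsilon=e^{F_\varepsilon}\rho_\varepsilon/\pi_\varepsilon$. We often omit the variables $(t,x)$.

### Step 1. A priori bounds

Let $z_\varepsilon(y)=N_\varepsilon^{-1}\int_a^ye^{H/\varepsilon}$, and let $h_\varepsilon$ be $z_\varepsilon$ truncated to $[0,1]$. Since $c$ is the unique maximiser of $H$, we have $z_\varepsilon'\,dy\rightharpoonup\delta_c$ on $\Upsilon$. Thus $z_\varepsilon$ and $h_\varepsilon$ are bounded and tend to $1_{\{y>c\}}$ uniformly away from $c$.

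We have $\tau_\varepsilon\pi_\varepsilon z_\varepsilon'=\kappa$. In the coordinate $z=z_\varepsilon(y)$, the last two terms of $\mathcal D_\varepsilon$ therefore equal $\int_Qd_\varepsilon$, where
$$d_\varepsilon(t,x)=\int_{z_\varepsilon(\Upsilon)}\Big(\frac{|j^y_\varepsilon|^2}{2kw_\varepsilon}+2k|\partial_z\sqrt{w_\varepsilon}|^2\Big)dz,\qquad k=\kappa e^{-F_\varepsilon}.$$

Split $\Upsilon$ at $c$ into $\Upsilon_a\ni a$ and $\Upsilon_b\ni b$. For $y\in\Upsilon_i$ put $R_\varepsilon(y)=|z_\varepsilon(y)-z_\varepsilon(i)|$. By Cauchy–Schwarz,
$$\big|\sqrt{w_\varepsilon(y)}-\sqrt{w_\varepsilon(i)}\big|^2\le CR_\varepsilon(y)\,d_\varepsilon\qquad(y\in\Upsilon_i).\tag{5}$$
Averaging against $\pi_\varepsilon$ on $\Upsilon_i$ gives $w_\varepsilon(i)\le C(\int\rho_\varepsilon\,dy+d_\varepsilon)$. By (5) again, $W_\varepsilon=\sup_yw_\varepsilon$ is bounded in $L^1(Q)$.

Estimate (5) also gives $|w_\varepsilon(y)-w_\varepsilon(i)|\le C\sqrt{R_\varepsilon(y)W_\varepsilon d_\varepsilon}$. Since $\int\sqrt{R_\varepsilon}\,\pi_\varepsilon\,dy\to0$, it follows that
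$$\gamma_iw_\varepsilon(i)-\int_{\Upsilon_i}e^{F_\varepsilon}\rho_\varepsilon\,dy\longrightarrow0\quad\text{in }L^1(Q).\tag{6}$$
Finally, $\rho_\varepsilon\le CW_\varepsilon\pi_\varepsilon$ and Cauchy–Schwarz give
$$\int_0^T\!\!\int_V\big(H\rho_\varepsilon+\sqrt H\,|j^x_\varepsilon|\big)\to0,\qquad\int_t^{t'}\!\!\int_V|j^x_\varepsilon|\le C\sqrt{t'-t},\qquad\int_Q\int|j^y_\varepsilon|\,dz\le C.\tag{7}$$

### Step 2. The key inequality

Fix $(t,x)$ with $d_\varepsilon<\infty$, and let $p,q>0$. For $z\in[0,1]$ put
$$f=1+(p-1)z,\qquad g=1+(q-1)z,\qquad A=\partial_z\log\frac fg,\qquad B=\partial_z\log(fg).$$
Because $f$ and $g$ are affine, $\partial_zB=-\frac12(A^2+B^2)$. Let $\bar k_\varepsilon=\kappa e^{-F_\varepsilon(t,x,c)}$. Dropping indices and applying Young's inequality twice,
$$\begin{aligned}\frac{|j^y|^2}{2kw}+2k|\partial_z\sqrt w|^2&\ge j^yA-\frac k2wA^2+\bar kB\,\partial_zw-\frac{\bar k^2}{2k}wB^2\\&=j^yA+\bar k\,\partial_z(wB)+\frac w2\Big[(\bar k-k)A^2+\Big(\bar k-\frac{\bar k^2}k\Big)B^2\Big].\end{aligned}$$
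Integrate over $[0,1]$. Since $B(0)=p+q-2$ and $B(1)=2-1/p-1/q$, we get
$$d_\varepsilon\ge\int_\Upsilon j^y_\varepsilon\,\partial_y\log\frac{1+(p-1)h_\varepsilon}{1+(q-1)h_\varepsilon}\,dy+\bar k_\varepsilon\,\Lambda_{p,q}\big(w_\varepsilon(a),w_\varepsilon(b)\big)-C_{p,q}\,\eta_\varepsilon W_\varepsilon .\tag{8}$$
Here $\eta_\varepsilon=\int_a^b\omega(|y-c|)z_\varepsilon'\,dy\to0$, and $C_{p,q}$ is locally bounded in $(p,q)$. So the last term tends to $0$ in $L^1(Q)$.

### Step 3. Convergence of the densities

Let $G$ be the set of times at which $\int H\,d\rho_\varepsilon(t)\to0$. By (7), we may pass to a subsequence for which $G$ has full measure.

Given $\varphi\in C^1(V)$ and $P>1$, put
$$\chi_\varepsilon=\frac{\log(1+(P-1)h_\varepsilon)}{\log P},\qquad\varphi_\varepsilon=(1-\chi_\varepsilon)\varphi(x,a)+\chi_\varepsilon\varphi(x,b).$$
For $t\in G$ we have $\int(\varphi_\varepsilon-\varphi)\,d\rho_\varepsilon(t)\to0$. Inequality (8) with $(p,q)=(P,1)$ and $(1,P)$ gives
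$$\log P\,\Big|\int_\Upsilon j^y_\varepsilon\chi_\varepsilon'\,dy\Big|\le d_\varepsilon+CPw_\varepsilon(a)+C_P\,\eta_\varepsilon W_\varepsilon .$$
Test the continuity equation with $\varphi_\varepsilon$ between times $t<t'$ in $G$. By (6) and (7),
$$\limsup_{\varepsilon\to0}\Big|\int\varphi\,d\big(\rho_\varepsilon(t')-\rho_\varepsilon(t)\big)\Big|\le C\|\varphi\|_{C^1}\Big(\sqrt{t'-t}+\frac{1+P(t'-t)}{\log P}\Big).$$
With $P=2+1/(t'-t)$, the right side tends to $0$ as $t'-t\to0$.

Choose a subsequence along which $\rho_\varepsilon(t)$ converges on a countable dense subset of $G$. By the last estimate it converges for all $t\in G$, and the limit extends to a weakly continuous curve $\rho=\sum_i\rho_i\otimes\delta_i$ on $[0,T]$. For $t\in G$, the assumption on the tilts gives $F_\varepsilon(t)\to D\mathcal F_0(\rho(t))$ uniformly on $V$.

### Step 4. The diffusion terms

Put $J_\varepsilon=e^{-F_\varepsilon}\nabla_x(e^{F_\varepsilon}\rho_\varepsilon)$. The second term of $\mathcal D_\varepsilon$ is $\frac m2\int_0^T I_\varepsilon\,dt$, where $I_\varepsilon(t)=\int_V|J_\varepsilon|^2/\rho_\varepsilon$. By Fatou's lemma, $\liminf I_\varepsilon(t)<\infty$ for almost every $t\in G$. Fix such a $t$ and a subsequence that realises this lower limit.

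The functions $x\mapsto\int e^{F_\varepsilon}\rho_\varepsilon\,dy$ are then bounded in $W^{1,1}(\Omega)$, hence precompact in $L^1(\Omega)$. So each $\rho_i(t)$ has a density. The fields $J_\varepsilon$ are bounded in $L^1$, and they converge to $\sum_i\gamma_ie^{-F_i}\nabla w_i\otimes\delta_i$ against $C_c(\operatorname{int}\Omega\times\Upsilon)$. By (b), $w_i\in W^{1,1}$ and
$$\sum_i\int_\Omega4\gamma_ie^{-F_i}|\nabla\sqrt{w_i}|^2=\sum_i\int_\Omega\gamma_ie^{-F_i}\frac{|\nabla w_i|^2}{w_i}\le\liminf_{\varepsilon\to0}I_\varepsilon(t).$$
Fatou's lemma now gives the lower bound for the second term.

By (7), $j^x_\varepsilon$ converges weakly on $[0,T]\times V$ along a subsequence. By (b), its limit has the form $\sum_ij_i\otimes\delta_i$ with $j_i\in L^1(Q)$, and the lower bound for the first term holds.

### Step 5. The reaction term

By (7), a subsequence of $\int j^y_\varepsilon h_\varepsilon'\,dy$ converges against $C_c(Q)$ to a finite measure $s$. For $\Phi\in C^1_c(Q\times\Upsilon\times[0,1])$ put
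$$\varphi_\varepsilon=\Phi(t,x,y,h_\varepsilon(y)),\qquad\varphi_a=\Phi(t,x,a,0),\qquad\varphi_b=\Phi(t,x,b,1).$$
By (7), $\rho_\varepsilon$ and $|j^x_\varepsilon|$ have vanishing mass away from the wells. Hence the continuity equation gives
$$\iint j^y_\varepsilon\,\partial_y\varphi_\varepsilon=-\iint(\rho_\varepsilon\partial_t\varphi_\varepsilon+j^x_\varepsilon\cdot\nabla_x\varphi_\varepsilon)\longrightarrow-\sum_i\int_Q(\rho_i\partial_t\varphi_i+j_i\cdot\nabla\varphi_i).$$
This limit depends only on $\varphi_a$ and $\varphi_b$. For $\Phi=(1-z)\varphi_a+z\varphi_b$, it equals $\int(\varphi_b-\varphi_a)\,ds$ by the definition of $s$. This proves (1), so far with $s$ a measure. It also shows that, for every $\Phi$,
$$\iint j^y_\varepsilon\,\partial_y\varphi_\varepsilon\longrightarrow\int_Q(\varphi_b-\varphi_a)\,ds.\tag{9}$$
Taking $\Phi=\int_a^y\psi(t,x,y')\,dy'$ for a test function $\psi$ gives the asserted convergence of $j^y_\varepsilon$.

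Now let $\log p,\log q\in C^1_c(Q)$, and integrate (8) over $Q$. By (9), the first term on the right tends to $\int\log(p/q)\,ds$. In the second term, (6) lets us replace $w_\varepsilon(i)$ by $\gamma_i^{-1}\int_{\Upsilon_i}e^{F_\varepsilon}\rho_\varepsilon\,dy$. For each $t\in G$ these functions have mass at most $C$ and converge weakly to $w_i(t)$, while $\bar k_\varepsilon\to\kappa e^{-F_c}$ uniformly in $x$. Dominated convergence in $t$ yields
$$\liminf_{\varepsilon\to0}\int_Qd_\varepsilon\ge\int_Q\log\frac pq\,ds+\int_Q\kappa e^{-F_c}\Lambda_{p,q}(w_a,w_b).$$
By (2), $s\in L^1(Q)$ and the left side is at least $\int_Q\mathcal C(s;w_a,w_b;\kappa e^{-F_c})$. Together with Step 4, this gives $\liminf\mathcal D_\varepsilon\ge\mathcal D_0$.

EDP convergence is now proved. The last step only improves "almost every $t$" to "every $t$".

### Step 6. Every time belongs to $G$

For $y\in\Upsilon_i$, let $\bar H(y)$ be the maximum of $H$ between $i$ and $y$. This function is Lipschitz, satisfies $\bar H\ge H$, and vanishes only at the wells. Put
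$$M_\varepsilon(\lambda)=\sup_t\rho_\varepsilon(t)\{\bar H\ge\lambda\}.$$
It suffices to show that $M_\varepsilon(\lambda)\to0$ for every $\lambda>0$.

Fix $\lambda_0\in(0,H(c))$, and choose $\delta\in(0,\lambda_0)$ with $H\ge5\delta$ on $\{\bar H\ge\lambda_0\}$. We claim that
$$M_\varepsilon(\lambda+\delta)\le M_\varepsilon(\lambda+2\delta)+o(1)\qquad\text{for }\lambda_0\le\lambda\le H(c).\tag{10}$$
Since $M_\varepsilon$ vanishes above $H(c)$, finitely many applications of (10) give $M_\varepsilon(2\lambda_0)\to0$, as required.

To prove (10), put $\vartheta=e^{(\lambda-\delta)/\varepsilon}/N_\varepsilon$, which tends to $0$. Let $S\subset[0,T]$ be any interval of length $\vartheta$. We have $R_\varepsilon\le Ce^{\bar H/\varepsilon}/N_\varepsilon$, so $R_\varepsilon\le C\vartheta$ on the neighbourhood $\{\bar H\le\lambda-\delta\}$ of the wells. Averaging (5) against $\pi_\varepsilon$ there gives $\int_S\int_\Omega w_\varepsilon(i)\le C\vartheta$. By (5) again,
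$$\int_S\int_\Omega\rho_\varepsilon(t,x,y)\,dx\,dt\le C\pi_\varepsilon(y)\big(\vartheta+R_\varepsilon(y)\big).\tag{11}$$
On the band $\{\lambda\le\bar H\le\lambda+2\delta\}$ we have $\pi_\varepsilon\le Ce^{-4\delta/\varepsilon}$ and $R_\varepsilon\le C\vartheta e^{3\delta/\varepsilon}$. So the mass of this band, averaged over $S$, is at most $Ce^{-\delta/\varepsilon}$.

Next let $\chi=\min\{1,(\bar H-\lambda)_+/\delta\}$. The continuity equation, Cauchy–Schwarz and (11) give
$$\Big(\operatorname*{osc}_{t\in S}\int\chi\,d\rho_\varepsilon(t)\Big)^2\le C\int_\Upsilon|\chi'|^2\,\tau_\varepsilon\pi_\varepsilon(\vartheta+R_\varepsilon)\,dy.$$
If $y\in\Upsilon_i$ and $\chi'(y)\ne0$, then $H(y)=\bar H(y)\ge\lambda$, and $H(y')<H(y)$ for $y'$ strictly between $i$ and $y$. At such points,
$$\tau_\varepsilon\pi_\varepsilon(\vartheta+R_\varepsilon)\le\kappa e^{-\delta/\varepsilon}+\kappa\Big|\int_i^ye^{(H(y')-H(y))/\varepsilon}dy'\Big|\longrightarrow0$$
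boundedly. So the oscillation tends to $0$, uniformly in $S$.

For $t\in S$, the mass $\rho_\varepsilon(t)\{\bar H\ge\lambda+\delta\}$ is therefore at most the average of $\int\chi\,d\rho_\varepsilon$ over $S$, plus $o(1)$. That average is at most $M_\varepsilon(\lambda+2\delta)+Ce^{-\delta/\varepsilon}$. This proves (10) and Theorem B. ∎

**Remark.** The auxiliary convergences listed in [PS, Theorem A.2] also follow. The traces converge by (6). The rescaled densities and $x$-fluxes are push-forwards under $z_\varepsilon$, so they converge by Theorem B and (7). The rescaled $y$-flux converges by the proof of (9), with $z_\varepsilon$ in place of $h_\varepsilon$ and the boundary terms at $t=0,T$ retained.
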